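# Density estimation for Hellinger via sample spacings: optimal rates for Gaussian and log-concave mixtures in $O(n\log n)$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating a univariate density from $n$ samples in squared Hellinger distance. Compton and Li (2026) gave near-linear time algorithms for mixtures of $k$ Gaussians and mixtures of $k$ log-concave densities, with errors that are optimal up to logarithmic factors.

We remove these factors and reduce the running time. A single algorithm, which runs in $O(n\log n)$ time and does not know $k$, has error $O(k\log(en/k)/n)$ for Gaussian mixtures with arbitrary variances and $O((k/n)^{4/5})$ for log-concave mixtures. It loses only a constant factor under misspecification, and its dependence on the failure probability is optimal. We prove matching lower bounds for all $2\le k\le n$.

The main tool is a reduction to least squares regression. For every density $f$, the inverse square root of the sample spacings is a function with sub-Gaussian noise in $L^2$, and its mean is a Lipschitz function of $\sqrt f$.

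## 1 Introduction

Given $n$ independent samples from an unknown density $f$ on $\mathbb R$, we wish to compute a density $\hat f_n$ with small squared Hellinger distance
$$\mathrm H^2(f,\hat f_n)=\frac12\int\Big(\sqrt f-\sqrt{\hat f_n}\Big)^2 .$$
We compete with two classes. The first is $\mathcal G_k$, the mixtures of at most $k$ Gaussians with unrestricted means, variances and weights. The second is $\mathcal{LC}_k$, the mixtures of at most $k$ log-concave densities. We do not assume that $f$ belongs to either.

**What is known for fast algorithms?** Compton and Li (2026) extended minimum-distance estimation from total variation to Hellinger distance. Write $\mathrm{OPT}$ for the squared Hellinger distance from $f$ to the class, and $\delta$ for the failure probability. For $\mathcal G_k$, their algorithm takes $O(n\log^5n)$ time and has error of order
$$\log n\cdot\mathrm{OPT}\log\frac{2k}{\mathrm{OPT}}+\frac{k\log^2n\,(\log n+\log(2/\delta))}{n}.$$
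For $\mathcal{LC}_k$, it takes $O(n\log^3n)$ time and has error of order
$$\mathrm{OPT}+\Big(\frac{k(\log n+\log(2/\delta))}{n}\Big)^{4/5}.$$

**Which logarithms are necessary?** These factors come from several sources, including uniform convergence, reverse data processing, and the degree of the approximating polynomials. We show that only one logarithm in $n$ is needed for Gaussian mixtures, and none for log-concave mixtures. The optimal rates are attainable in the time it takes to sort the sample.

### 1.1 Our Results

**Theorem 1.** *There is a deterministic algorithm which, given only $n$ samples from a density $f$, runs in $O(n\log n)$ time and returns a piecewise polynomial density $\hat f_n$ with the following property. For every $\delta\in(0,1)$, with probability at least $1-\delta$, for all $1\le k\le n$,*
$$\mathrm H^2(f,\hat f_n)\lesssim\inf_{g\in\mathcal G_k}\mathrm H^2(f,g)+\frac{k\ln(en/k)+\ln(2/\delta)}{n}.$$

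**Theorem 2.** *The same estimate satisfies, with probability at least $1-\delta$, for all $1\le k\le n$,*
$$\mathrm H^2(f,\hat f_n)\lesssim\inf_{g\in\mathcal{LC}_k}\mathrm H^2(f,g)+\Big(\frac kn\Big)^{4/5}+\frac{\ln(2/\delta)}{n}.$$

Neither rate can be improved, even with unlimited computation and knowledge of $k$ and $\delta$.

**Theorem 3.** *Let $2\le k\le n$ and $e^{-n}\le\delta\le1/8$. For every estimator $\hat f_n$ there is $f\in\mathcal G_k$ such that, with probability at least $\delta$,*
$$\mathrm H^2(f,\hat f_n)\gtrsim\frac{k\ln(en/k)+\ln(2/\delta)}n.$$
*The same holds for $\mathcal{LC}_k$ with right side $(k/n)^{4/5}+\ln(2/\delta)/n$.*

In particular, the rate $O(k/n)$ for Gaussian mixtures, mentioned informally in the introduction of Compton and Li (2026), is unattainable when the variances are unrestricted. Section 3 also gives an improved bound for piecewise polynomial densities.

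### 1.2 Our Techniques

Hellinger distance is $L^2$ distance between square roots. If we could observe $\sqrt f$ plus white noise, penalized least squares would give robust and adaptive estimates. We construct a substitute for such an observation.

**A regression problem from spacings.** Let $S(z)$ be a suitable constant divided by the square root of the length of the gap between samples that contains $z$. The function $S$ does not converge to $\sqrt f$ in $L^2$. However, it fluctuates like white noise of level $n^{-1/2}$ in every fixed direction, with no assumption on $f$. It follows that its mean is Lipschitz in Hellinger distance. We therefore need to bound the bias only when $f$ lies in the model. For a mixture of $k$ log-concave densities, the squared bias is $O(k/n)$.

**A shortest path algorithm.** Squared error adds over intervals, so a penalized piecewise fit is a shortest path. We use a sparse family of intervals such that every interval is a union of at most six members. Restricting to this family multiplies the number of pieces by a constant and leaves the approximation error unchanged.

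**Overview of the paper.** Section 2 proves the reduction, and Section 3 defines the estimator. Appendix A discusses limitations. Appendices B–D complete the upper bounds, and Appendix E proves Theorem 3.

### 1.3 Related work

*Fast piecewise polynomial estimation.* Chan et al. (2014) and Acharya et al. (2017) developed this approach for total variation. Compton and Li (2026), the closest work to ours, adapted it to Hellinger distance. We follow these works in approximating Gaussians by Taylor polynomials, and we follow Diakonikolas et al. (2016) in dividing log-concave densities at geometric scales. We use neither minimum-distance estimation nor greedy merging.

*$\rho$-estimation.* The estimators of Baraud et al. (2017) and Baraud and Birgé (2016, 2018) lose a constant factor under misspecification and are typically optimal up to logarithms. Lecestre (2023) obtained the rate $k\log n/n$ for Gaussian mixtures in this way. We know of no polynomial-time implementation of that estimator, and the main novelty of Theorem 1 is computational. To our knowledge, Theorem 2 is new even without computational constraints. The rate $n^{-4/5}$ for one well-specified log-concave density is due to Doss and Wellner (2016) and Kim and Samworth (2016).

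*Location mixtures.* Chen and Wu (2026) and Hundrieser and Manole (2026) obtain sharp Hellinger rates for Gaussian location mixtures. Their components share a fixed variance. Our lower bound instead hides narrow components under a wide one, in the spirit of the lower bound of Birgé and Massart (1998) for histograms with unknown breakpoints.

*Estimating square roots.* Penev and Dechevsky (1997) estimated wavelet coefficients of $\sqrt f$ using square roots of spacings. Aya-Moreno et al. (2018) used nearest-neighbour volumes for the same purpose. Our $S$ is a variant of their statistics. Brown et al. (2010) reduce density estimation to regression through square roots of bin counts, under regularity assumptions. Our contribution here is the finite-sample guarantee of Theorem 7, whose first two parts hold for all densities.

*Other ingredients.* Theorem 8 follows the model selection method of Birgé and Massart (2001). Its covering bound is a version of the local entropy bound for convex classes of Compton et al. (2026). The sparse interval family comes from range-query data structures (Yao, 1982; Alon and Schieber, 1987). Adaptive bisection is due to Birman and Solomjak (1967), and we optimize over it by tree pruning as in Donoho (1997).

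### 1.4 Preliminaries

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$, and $|I|$ is the length of $I$. Capital letters denote measures, so $G(I)=\int_Ig$. Running times count exact real arithmetic operations, comparisons and square roots.

Let $\Lambda(r)=r\ln(e+n/r)$. This function is increasing, and $\Lambda(cr)\le c\Lambda(r)$ for $c\ge1$. By concavity of the logarithm,
$$\sum_{i=1}^r\ln(e+a_i)\le\Lambda(r)\qquad\text{whenever }a_i\ge0\text{ and }\sum_i a_i\le n.\tag{1}$$

We write a mixture as $g=\sum_jg_j$, absorbing the weights into the components. Let
$$\tau_j(z)=\min\{G_j((-\infty,z]),\,G_j([z,\infty))\}.$$

**Lemma 4.** *If $g_j$ is log-concave and $\tau_j(z)>0$, the one-sided derivatives of $\ln g_j$ at $z$ have absolute value at most $g_j(z)/\tau_j(z)$. Hence the oscillation of $\ln g_j$ on an interval $I\subseteq\{\tau_j>0\}$ is at most $\int_Ig_j/\tau_j$.*

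*Proof.* If $\beta\neq0$ is such a derivative, then $g_j(y)\le g_j(z)e^{\beta(y-z)}$ for all $y$. Integrating on the side where the exponential decays gives $\tau_j(z)\le g_j(z)/|\beta|$. ∎

### 1.5 Concentration inequalities

We use two standard results. Below, $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm.

**Theorem 5** (Talagrand; see Ledoux, 2001, Corollary 4.7). *Let $Z:\mathbb R^n\to\mathbb R$ be measurable. Suppose that for each $x$ there is $\alpha(x)\in[0,\infty)^n$ with $\sum_i\alpha_i(x)^2\le\sigma^2$ and*
$$Z(x)\le Z(y)+\sum_{i:\,x_i\ne y_i}\alpha_i(x)\qquad\text{for all }y.$$
*Then, under any product probability measure, $\Pr[|Z-\operatorname{med}Z|\ge u]\le4e^{-u^2/(4\sigma^2)}$.*

**Theorem 6** (Dudley; see Vershynin, 2018, Theorem 8.1.6). *Let $(Z_t)_{t\in T}$ be a separable process on a metric space with $\|Z_s-Z_t\|_{\psi_2}\le\sigma\, d(s,t)$. Let $\mathcal N(\varepsilon)$ be the covering number of $T$. With probability at least $1-2e^{-x}$,*
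$$\sup_{s,t}|Z_s-Z_t|\lesssim\sigma\Big(\int_0^{\operatorname{diam}T}\sqrt{\ln\mathcal N(\varepsilon)}\,d\varepsilon+\sqrt x\operatorname{diam}T\Big).$$

## 2 Least squares estimates for Hellinger

Let $X_1,\dots,X_n$ be samples from $f$, with $n\ge2$. A *spacing* is a bounded component of $\mathbb R\setminus\{X_1,\dots,X_n\}$. Let $W$ have density $n(n-1)w(1-w)^{n-2}$ on $[0,1]$. Then
$$\mathbb EW=\frac2{n+1},\qquad\mathbb EW^{-1}=n,\qquad\gamma_n:=\mathbb EW^{-1/2}=\prod_{i=1}^{n-1}\frac{i+1}{i+1/2}.$$
Jensen's inequality gives $\gamma_n^2\ge n/2$. Define
$$S=\frac1{\gamma_n}\sum_{\text{spacings }B}\frac{\mathbf 1_B}{\sqrt{|B|}},\qquad m_f=\mathbb E_fS .$$
Since $\|S\|^2\le2$, the mean $m_f$ belongs to $L^2$.

**Theorem 7.** *For all densities $f,g$ on $\mathbb R$:*

1. *$\|\langle S-m_f,h\rangle\|_{\psi_2}\lesssim\|h\|/\sqrt n$ for every $h\in L^2$, when the samples come from $f$.*
2. *$\|m_f-m_g\|^2\lesssim\mathrm H^2(f,g)$.*
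3. *If $g\in\mathcal{LC}_k$, then $\|m_g-\sqrt g\|^2\lesssim k/n$.*

*Proof.* **Part 1.** Splitting $h$ into positive and negative parts, we may assume $h\ge0$. For a sample $x\in\mathbb R^n$, put
$$Z(x)=\gamma_n\langle S,h\rangle=\sum_Ba_B,\qquad a_B=|B|^{-1/2}\int_Bh .$$
By Cauchy–Schwarz, $\sum_Ba_B^2\le\|h\|^2$. Let $\alpha_i(x)$ be the sum of $a_B$ over the at most two spacings with endpoint $x_i$. If coordinates coincide, assign this sum to one of them and zero to the others. Then $\sum_i\alpha_i(x)^2\le4\|h\|^2$.

Let $y$ be another sample. If both endpoints of a spacing $B$ of $x$ occur in $y$, then $y$ can only subdivide $B$. In that case $S$ does not decrease, almost everywhere on $B$. Every other spacing is counted in some $\alpha_i(x)$ with $x_i\ne y_i$. Thus Theorem 5 applies with $\sigma=2\|h\|$. Centering at the mean instead of the median costs a constant factor, and dividing by $\gamma_n$ proves the claim.

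**Part 2.** We use a standard Hellinger form of the Cramér–Rao argument. Fix $\|h\|=1$, and put $Z=\langle S,h\rangle$ and $\mu=|\mathbb E_fZ-\mathbb E_gZ|$. By Part 1, $Z$ has variance at most $C/n$ under both $p=f^{\otimes n}$ and $q=g^{\otimes n}$. Let $c$ be the midpoint of its two means. By Cauchy–Schwarz and $\mathrm H^2(p,q)\le n\mathrm H^2(f,g)$,
$$\mu^2=\Big(\int(Z-c)(p-q)\Big)^2\le4\mathrm H^2(p,q)\int(Z-c)^2(p+q)\le4n\mathrm H^2(f,g)\Big(\frac{2C}n+\frac{\mu^2}2\Big).$$
If $\mathrm H^2(f,g)\le1/(4n)$, this gives $\mu^2\le16C\,\mathrm H^2(f,g)$. Taking the supremum over $h$ proves the claim for such pairs.

In general, join $\sqrt f$ to $\sqrt g$ by the shorter great-circle arc on the unit sphere of $L^2$. This arc consists of square roots of densities and has length at most $\frac\pi2\|\sqrt f-\sqrt g\|$. Divide it into sufficiently short arcs and apply the triangle inequality to the corresponding means.

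**Part 3.** Now the samples come from $g$. Let $B(z)$ be the spacing containing $z$. Expressions involving $B(z)$ are zero if there is no such spacing.

Put $u=G((-\infty,z])$. The $G$-masses $a,b$ of the parts of $B(z)$ on either side of $z$ have joint sub-probability density $n(n-1)(1-a-b)^{n-2}$ on $(0,u)\times(0,1-u)$. On the full triangle $\{a,b>0,\ a+b<1\}$, this density gives $a+b$ the law of $W$. Hence, for every $\psi\ge0$,
$$\mathbb E\big[\psi(W)\mathbf 1\{W\le\min(u,1-u)\}\big]\le\mathbb E\,\psi(G(B(z)))\le\mathbb E\psi(W).\tag2$$

We compare $S$ with
$$\tilde S(z)=\gamma_n^{-1}\sqrt{g(z)/G(B(z))}.$$
By (2) with $\psi(w)=w^{-1/2}$ and Cauchy–Schwarz,
$$\big(\mathbb E\tilde S(z)-\sqrt{g(z)}\big)^2\le g(z)\,\frac{\mathbb EW^{-1}}{\gamma_n^{2}}\,\Pr[W>\min(u,1-u)].$$
Integrating in $z$ gives $\|\mathbb E\tilde S-\sqrt g\|^2\le4\,\mathbb EW\le8/n$. It remains to show that $\mathbb E\|S-\tilde S\|^2\lesssim k/n$.

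For a component with $G_j(B)>0$, define
$$\rho_j(B)=\int_B\Big(|B|^{-1/2}-\sqrt{g_j/G_j(B)}\Big)^2\le2 .$$
For $a\geq 0$, the map $p\mapsto(a-\sqrt p)^2$ is convex. Therefore
$$\gamma_n^2\|S-\tilde S\|^2\le\sum_j\sum_B\frac{G_j(B)}{G(B)}\rho_j(B)=\sum_j\int g_j(z)\frac{\rho_j(B(z))}{G(B(z))}\,dz.\tag3$$

We claim that $\rho_j(B)\le8\,G_j(B)^2/\tau_j(z)^2$ for every $z\in B$. If $G_j(B)>\tau_j(z)/2$, this follows from $\rho_j\le2$. Otherwise $\tau_j\ge\tau_j(z)/2$ throughout $B$. By Lemma 4, $\ln g_j$ then has oscillation $\omega\le2G_j(B)/\tau_j(z)\le1$ on $B$. So $\rho_j(B)\le(e^{\omega/2}-1)^2\le\omega^2$, which proves the claim.

By the claim, the bound $G_j\le G$, and (2), the $j$th term of (3) has expectation at most
$$\int g_j(z)\min\Big\{2n,\frac{16}{n\tau_j(z)^2}\Big\}dz\le2\int_0^\infty\min\Big\{2n,\frac{16}{n\tau^2}\Big\}d\tau\lesssim1 .$$
Summing over $j$ and dividing by $\gamma_n^2$ finishes the proof. ∎

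### 2.1 Application to model selection

A *convex model of dimension $D$* is a set $\{v_\theta:\theta\in\Theta\}\subset L^2$, where $\Theta\subseteq\mathbb R^D$ is convex and each map $\theta'\mapsto\|v_\theta-v_{\theta'}\|^2$ is convex with compact sublevel sets.

Finite-dimensional linear spaces are examples. So is the set of functions $\sqrt p\,\mathbf 1_I$, where $p$ ranges over polynomials of degree at most $d$ that are nonnegative and integrable on $I$. This model has dimension $d+1$, and it equals $\{0\}$ when $I$ is unbounded. A sum of such models on disjoint intervals is again a convex model, and the dimensions add.

**Theorem 8.** *There is an absolute constant $\kappa$ with the following property. Let $(\mathcal M_\pi)$ be a fixed countable family of convex models, with weights $\Delta_\pi\ge\max\{1,\dim\mathcal M_\pi\}$ such that $\sum_\pi e^{-\Delta_\pi}\le1$. Suppose $\hat v\in\mathcal M_{\hat\pi}$ satisfies*
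$$\|S-\hat v\|^2+\frac{\kappa\Delta_{\hat\pi}}n\le\inf_{\pi,\;v\in\mathcal M_\pi}\Big\{\|S-v\|^2+\frac{(\kappa+1)\Delta_\pi}n\Big\}.\tag4$$
*Let $\hat f_n=\hat v^2/\|\hat v\|^2$, or $\hat f_n=\mathbf 1_{[0,1]}$ if $\hat v=0$. With probability at least $1-\delta$, for all $K\ge1$, $g\in\mathcal{LC}_K$, $\pi$ and $v\in\mathcal M_\pi$,*
$$\mathrm H^2(f,\hat f_n)\lesssim\mathrm H^2(f,g)+\|v-\sqrt g\|^2+\frac{K+\Delta_\pi+\ln(2/\delta)}n .$$

The proof is in Appendix B.

## 3 Learning mixtures in $O(n\log n)$ time

Our algorithm has an optional degree parameter $d_0$, which is $0$ in Theorems 1 and 2. Let $\mathcal P_{t,d}$ be the class of densities that are polynomials of degree at most $d$ on at most $t$ disjoint bounded intervals and vanish elsewhere.

**Theorem 9.** *With parameter $d_0\geq 0$, the algorithm runs in time $(1+d_0)^{O(1)}\cdot O(n\log n)$. With probability at least $1-\delta$, for all $1\le t\le n$ and $d\le d_0$,*
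$$\mathrm H^2(f,\hat f_n)\lesssim\inf_{g\in\mathcal P_{t,d}}\mathrm H^2(f,g)+\frac{td+t\ln(en/t)+\ln(2/\delta)}n .$$

The corresponding bound of Compton and Li (2026) is $d\cdot\mathrm{OPT}\log(2t/\mathrm{OPT})+dt\log n\,(\log n+\log(2/\delta))/n$.

### 3.1 Technique overview

For the upper bounds we assume that $2n$ samples are available, with $n\ge2$. This changes only constants. We form $S$ from $n$ samples. We sort $n-1$ others as $Y_1<\dots<Y_{n-1}$, and set $Y_0=-\infty$ and $Y_n=\infty$.

A *grid interval* is a set $I=(Y_i,Y_j]\cap\mathbb R$ with $i<j$. Put
$$N(I)=j-i,\qquad L(I)=1+\lceil\log_2N(I)\rceil .$$
We call $I$ a *cell* if $N(I)=1$. We call it *dyadic* if $N(I)$ is a power of two dividing $i$.

**Component 1: a sparse family of intervals.** Given a sorted list of $m$ indices, link its middle element to every other element, and recurse on each side of the middle. This creates $O(m\log m)$ links. Any two indices are joined by a monotone path of at most two links.

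Let $b=\min\{n,2^{\lceil(\log_2\log_24n)^2\rceil}\}$. Apply this construction to each block $\{lb,\dots,(l+1)b\}\cap\{0,\dots,n\}$, and also to the list of multiples of $b$ in $\{0,\dots,n\}$. Let $\mathcal E$ be the resulting family of grid intervals.

Every cell is in $\mathcal E$. Every grid interval is a disjoint union of at most six members of $\mathcal E$. Indeed, either it lies in one block, or we can cut it at the first and last multiples of $b$ in its index range.

**Component 2: models and weights.** We allow two kinds of *pieces*.

- A *polynomial piece* consists of $I\in\mathcal E$ and a degree $d\le\max\{d_0,26L(I)\}$. Its model consists of the functions $\sqrt p\,\mathbf 1_I$ from Section 2.1, and has dimension $d+1$.
- A *tree piece* consists of a bounded dyadic grid interval $I$ and a partition of $I$ into $\ell$ parts. The partition is obtained by repeatedly bisecting at Euclidean midpoints, to depth at most $\log_2N(I)$. Its model consists of the functions that are affine on each part, and has dimension $2\ell$.

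The weight of a piece is its dimension plus $2L(I)$. A *plan* $\pi$ is a sequence of pieces whose intervals partition $\mathbb R$. Its model $\mathcal M_\pi$ is the sum of their models, and $\Delta_\pi$ is the sum of their weights.

There are at most $4^{\ell-1}$ bisection partitions with $\ell$ parts. So the sum of $e^{-\text{weight}}$ over pieces with a given left endpoint is at most
$$\sum_{L\ge1}2^{L-1}e^{-2L}\Big(\sum_{d\ge0}e^{-d-1}+\sum_{\ell\ge1}4^{\ell-1}e^{-2\ell}\Big)<\frac12 .$$
Hence $\sum_\pi e^{-\Delta_\pi}\le\sum_{r\ge1}2^{-r}=1$. Since $S$ is independent of the grid, Theorem 8 applies conditionally on the grid.

**Component 3: a shortest path.** On each allowed interval, we minimize
$$n\big(\|v\|^2-2\langle S,v\rangle\big)+\kappa\cdot\text{weight}$$
over pieces and functions $v$ in their models, up to additive error one. These values are edge lengths in an acyclic graph on $\{0,\dots,n\}$. A shortest path from $0$ to $n$ gives $\hat v$, and we return $\hat f_n$ as in Theorem 8.

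Appendix C verifies (4) and the running time. Appendix D exhibits a good plan for each class of densities.

## Appendix A. Discussion

Like the estimators of Compton and Li (2026), ours is improper. We have not optimized constants or analyzed bit complexity. For a single Gaussian, Theorem 1 exceeds the parametric rate by a logarithm, which is why Theorem 3 requires $k\ge2$.

We prove matching lower bounds only for the two mixture classes. We have also not optimized the exponent of $d_0$ in Theorem 9, so the algorithm of Compton and Li may be faster for general piecewise polynomials of large degree.

## Appendix B. Proof of Theorem 8

**Covering a model.** Consider a convex model of dimension $D$, with distance $\|v_\theta-v_{\theta'}\|$ between parameters. If any parameters satisfy $\|v_\theta-m_f\|\le r$, they all lie in a ball $\mathcal B\subseteq\Theta$ of radius $2r$. This ball is compact and convex, and its diameter is at most $4r$.

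Let $\varepsilon\le2r$ and $\lambda=(\varepsilon/8r)^2$. For $\theta\in\mathcal B$, the set $(1-\lambda)\theta+\lambda\mathcal B$ is contained in $\mathcal B$. By convexity of the squared distance, it lies within distance $4r\sqrt\lambda=\varepsilon/2$ of $\theta$. Points at mutual distances greater than $\varepsilon$ therefore give disjoint sets. Comparing volumes in the affine hull of $\mathcal B$, there are at most $\lambda^{-D}=(8r/\varepsilon)^{2D}$ such points. This also bounds the covering number of $\{v_\theta:\|v_\theta-m_f\|\le r\}$.

**Controlling the noise.** Put $\xi=S-m_f$ and $r_j^2=4^j/n$ for $j\ge0$. Apply Theorem 7(1) and Theorem 6 to the process $\langle\xi,\cdot\rangle$ on
$$\{0\}\cup\{v-m_f:v\in\mathcal M_\pi,\ \|v-m_f\|\le r_j\},$$
with $x=\Delta_\pi+j+\ln(4/\delta)$. The failure probabilities sum over $\pi$ and $j$ to at most $\delta$. Outside these failures, on each such set,
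$$|\langle\xi,v-m_f\rangle|\le Cr_j\sqrt{\frac{\Delta_\pi+j+\ln(4/\delta)}n}\le\frac{r_j^2}{16}+C'\,\frac{\Delta_\pi+\ln(2/\delta)}n .$$
The last step uses the arithmetic–geometric mean inequality and $j=o(4^j)$.

For a given $v$, the smallest admissible $j$ satisfies $r_j^2\le4\|v-m_f\|^2+1/n$. Thus, for all $\pi$ and $v\in\mathcal M_\pi$,
$$|\langle\xi,v-m_f\rangle|\le\frac14\|v-m_f\|^2+C_1\frac{\Delta_\pi+\ln(2/\delta)}n .$$

**Conclusion.** Take any $\kappa\ge2C_1$. Substituting $\|S-v\|^2=\|\xi\|^2+\|v-m_f\|^2-2\langle\xi,v-m_f\rangle$ on both sides of (4) gives
$$\|\hat v-m_f\|^2\lesssim\|v-m_f\|^2+\frac{\Delta_\pi+\ln(2/\delta)}n .$$
Parts 2 and 3 of Theorem 7 give $\|m_f-\sqrt g\|^2\lesssim\mathrm H^2(f,g)+K/n$. By the triangle inequality, $\|\hat v-\sqrt f\|^2$ obeys the bound claimed in the theorem. Finally,
$$\Big\|\sqrt{\hat f_n}-\sqrt f\Big\|\le\big|1-\|\hat v\|\big|+\big\||\hat v|-\sqrt f\big\|\le2\|\hat v-\sqrt f\|,$$
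which also holds when $\hat v=0$. ∎

## Appendix C. Details for the algorithm

Sort the samples and record the rank of each grid point among the $X_i$. Compute the prefix integrals $\int_{-\infty}^{X_i}z^jS(z)\,dz$ for all $i$ and all $j\le C(d_0+\log n)$. This takes $O(n(d_0+\log n))$ time.

Let $M(I)$ be the number of $X_i$ in the grid interval $I$. We can now integrate $S$ against a polynomial of degree $j$ in this range, over any subinterval of $I$, in time polynomial in $j$ and $\log(2+M(I))$. The endpoints are located by binary search among the samples in $I$.

### C.1 Fitting one polynomial piece

Unbounded intervals need no computation. For bounded $I$ with left endpoint $a$, let $y(z)=\sqrt{n|I|}\,S(a+|I|z)$ on $[0,1]$. Then $y\ge0$ and $\int_0^1y^2\le R^2:=2(M(I)+1)$. If $v(a+|I|z)=\sqrt{p(z)/(n|I|)}$, then
$$n\big(\|v\|^2-2\langle S,v\rangle\big)=\Phi(p):=\int_0^1\big(p-2y\sqrt p\big).$$
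Let $p^*$ minimize $\Phi$ over polynomials of degree at most $d$ that are nonnegative on $[0,1]$.

**Lemma 10.** *In time $(d+\log(2+M(I)))^{O(1)}$ we can find such a polynomial $p$ and a number $c$ with $\Phi(p)\le c\le\Phi(p^*)+1$.*

*Proof.* Identify polynomials with their coefficient vectors, and write $|p|_1$ for the $\ell^1$ norm of the coefficients. Let $\eta=1/12$ and
$$\mathcal K=\{p^*+2\eta+u:\ \deg u\le d,\ |u|_1\le\eta\}.$$
Each $q\in\mathcal K$ satisfies $p^*+\eta\le q\le p^*+3\eta$ on $[0,1]$. Since $y\ge0$, it follows that $\Phi(q)\le\Phi(p^*)+1/4$.

From $\Phi(p^*)\le0$ we get $\int p^*\le4R^2$. The shifted Legendre polynomials of degree at most $d$ are bounded by one on $[0,1]$ and have coefficients of size $2^{O(d)}$. Expanding $p^*$ in this basis shows that $|q|_1\le A:=2^{C(d+1)}R^2$ on $\mathcal K$.

We run the central-cut ellipsoid method from the Euclidean ball of radius $A$. Each cut reduces the volume by a factor $e^{-\Omega(1/(d+1))}$ (Grötschel et al., 1988). At a center $p$ we proceed as follows.

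*Step 1: size.* If $|p|_1>A$, cut using the sign vector of the coefficients of $p$. This retains $\mathcal K$.

*Step 2: positivity.* Otherwise, recursively bisect $[0,1]$. On an interval with midpoint $z_0$ and length $\ell$, expand $p(z_0+z)=\sum_ia_iz^i$.

- If $a_0<\eta$, end the recursion and keep the halfspace $\{q:q(z_0)\ge a_0\}$. This retains $\mathcal K$.
- Otherwise, if $\sum_{i\ge1}|a_i|\ell^i\le a_0/2$, declare the interval a leaf.
- Otherwise, bisect it.

Since $\sum_{i\ge1}|a_i|\ell^i\le2^dA\ell$, the depth is $O(\log A)$. If every complex root of $p$ is at distance at least $4d\ell$ from $z_0$, factoring $p$ gives $\sum_{i\ge1}|a_i|\ell^i\le(e^{1/4}-1)a_0$. So only $O(d^2)$ intervals are bisected at each depth.

*Step 3: objective.* Suppose neither step made a cut. For each leaf, $|p-a_0|\le a_0/2$ on the complex disc of radius $\ell$ about $z_0$. Thus $p>0$ on $[0,1]$, and $p^{-1/2}$ is analytic and bounded by $\sqrt{2/\eta}$ on each disc. By Cauchy's estimates, Taylor polynomials of degree $O(\log A)$ give a piecewise polynomial $w$ with
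$$|w-p^{-1/2}|\le\frac1{8AR}\quad\text{on }[0,1].$$
From the prefix integrals, compute
$$\tilde\Phi(p)=\int(p-2ywp)\qquad\text{and the linear functional}\qquad\mathcal L(q)=\int(1-yw)q .$$
Then $|\tilde\Phi(p)-\Phi(p)|\le1/4$. By convexity of $\Phi$, every $q\in\mathcal K$ satisfies
$$\Phi(q)\ge\Phi(p)+\int(1-yp^{-1/2})(q-p)\ge\Phi(p)+\mathcal L(q-p)-\frac14 .\tag5$$
Record $p$ and keep the halfspace $\{q:\mathcal L(q-p)\le0\}$. If $\mathcal L=0$, stop.

The set $\mathcal K$ contains a ball of radius $\eta/\sqrt{d+1}$. After $O((d+1)^2\log A)$ iterations, either we have stopped or some point of $\mathcal K$ has been cut off in Step 3. In both cases, (5) shows that a recorded center has $\Phi(p)\le\Phi(p^*)+1/2$. Return the recorded center with the smallest $\tilde\Phi$, together with $c=\tilde\Phi(p)+1/4$. ∎

### C.2 Combining ingredients

**Polynomial pieces.** Trying all allowed degrees on $I$ costs $O\big((1+d_0)^a\log^a(2+N(I)+M(I))\big)$ for an absolute constant $a$. We suppress the factor $(1+d_0)^a$ below.

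There are $O((n/b)\log n)$ intervals between multiples of $b$. Their total cost is $O((n/b)\log^{a+1}n)=O(n)$, because $b$ grows faster than every power of $\log n$.

A block containing $M$ of the samples $X_i$ has $O(b\log b)$ intervals. Each costs $O(\log^a(b+M))=O(\log^ab+M/b)$. Summing over blocks gives $O(n\log^{a+1}b)=O(n\log n)$.

**Tree pieces.** For a bounded dyadic $I$, one scan computes $\int S$ and $\int zS$ on all $N(I)$ finest parts in time $O(N(I)+M(I))$. Adding these values up the bisection tree gives the best affine fit at each node in constant time. At each node, keep the cheaper of two options: the affine fit with penalty $2\kappa$, or the optimal fits of the two children. This finds the best tree piece exactly. Each of the $O(\log n)$ dyadic levels costs $O(n)$ in total.

**The path.** The graph has $O(n\log n)$ edges, so the shortest path takes $O(n\log n)$ time. Each computed cost is at least the true cost of the returned function, and at most one more than the optimum. A plan $\pi$ has at most $\Delta_\pi$ pieces. Hence (4) holds.

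## Appendix D. Details for the error bounds

### D.1 Moving breakpoints to the grid

For a density $g$, call a grid interval *heavy* if $G(I)>16N(I)/n$.

**Lemma 11.** *With probability at least $1-\delta$ over the grid, the following holds for every density $g$ and every partition of $\mathbb R$ into $r$ grid intervals. The union $U$ of its heavy intervals satisfies*
$$G(U)\lesssim\mathrm H^2(f,g)+\frac{\Lambda(r)+\ln(1/\delta)}n .$$

*Proof.* The $F$-masses of the cells are uniform spacings and hence exchangeable. For a union $U$ of $\ell$ cells with fixed indices, and $y\in(0,1)$,
$$\Pr[F(U)>y]\le\Pr[\mathrm{Bin}(n-1,y)\le\ell]\le2^\ell(1-y/2)^{n-1}\le2^\ell e^{-ny/4}.$$
At most $2^r\binom{n-1}{r-1}\le(2en/r)^r$ index sets are unions of parts of a partition into $r$ intervals. Put $x=r\ln(4en/r)+\ln(1/\delta)$. A union bound over these sets and over $r$ shows that, with probability at least $1-\delta$, all of them satisfy $F(U)\le4(\ell+x)/n$.

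For the union of the heavy intervals, this gives $F(U)\le G(U)/4+4x/n$. Also $G(U)\le2F(U)+4\mathrm H^2(f,g)$, by integrating $g\le2f+2(\sqrt f-\sqrt g)^2$. Together these give $G(U)\le8\mathrm H^2(f,g)+16x/n$. ∎

From now on, we work on the events of Theorem 8 and Lemma 11, each with failure probability $\delta/2$. Neither event depends on $g$.

All three proofs use the following construction. Given $T$ breakpoints, *mark* the cells containing them and the two unbounded cells. The unmarked cells form at most $T+1$ runs. Divide each run into members of $\mathcal E$ or into dyadic intervals. Together with the marked cells, this gives a partition into some number $r$ of intervals. Call an interval *good* if it is neither marked nor heavy.

On every interval that is not good, use a piece of dimension at most two and set $v=0$. A marked cell that is not heavy has $G$-mass at most $16/n$, and Lemma 11 controls the heavy intervals. By (1), $\sum_IL(I)\lesssim\Lambda(r)$.

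Suppose that $g\in\mathcal{LC}_K$ and $0\le g^\circ\le g$, with $\int(g-g^\circ)\le2K/n$. Suppose that on each good $I$ we choose a piece of dimension $D_I$ and a function $v_I$ in its model. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, Theorem 8 gives
$$\mathrm H^2(f,\hat f_n)\lesssim\mathrm H^2(f,g)+\frac{K+\Lambda(r)+\ln(2/\delta)}n+\sum_{I\text{ good}}\Big(\frac{D_I}n+\int_I\big(v_I-\sqrt{g^\circ}\big)^2\Big).\tag6$$

For a mixture $g=\sum_{j\le k}g_j$ with weights $w_j=\int g_j$, we take $K=k$ and
$$g^\circ=\sum_{j:\,w_j>2/n}g_j\mathbf 1_{C_j},\qquad C_j=\{\tau_j\ge1/n\}.$$
Each $C_j$ in this sum is a bounded interval, and each component loses mass at most $2/n$.

### D.2 Proof of Theorem 1

Let $g\in\mathcal G_k$. Use the endpoints of the intervals $C_j$ as breakpoints, and divide each run into at most six members of $\mathcal E$. Then $r\lesssim k$.

Fix a good $I$ and write $N=N(I)$. Each $C_j$ either contains $I$ or is disjoint from it. In the first case, Lemma 4, applied on each side of the median, bounds the oscillation of $\ln g_j$ on $I$ by
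$$2\ln(1+nG_j(I))\le2\ln(17N).$$
So $g_j=a_je^{q_j}$ on $I$, where $a_j>0$ and $q_j$ is a quadratic with $0\le q_j\le2\ln(17N)$.

Let $m=3L(I)+10$ and $E_m(y)=\sum_{i\le m}y^i/i!$. For $0\le y\le2\ln(17N)$,
$$0\le1-e^{-y}E_m(y)=\Pr[\mathrm{Poisson}(y)>m]\le e^y2^{-m}\le\frac{289N^2}{8192N^3}\le\frac1{16N}.$$
The polynomial $p=\sum_{j:\,I\subseteq C_j}a_jE_m(q_j)$ has degree at most $2m\le26L(I)$. It satisfies $0\le p\le g^\circ$ on $I$, and
$$\int_I\big(\sqrt p-\sqrt{g^\circ}\big)^2\le\frac{G(I)}{16N}\le\frac1n .$$
The sum in (6) is therefore $\lesssim\sum_IL(I)/n\lesssim\Lambda(k)/n$. Since $\Lambda(k)\lesssim k\ln(en/k)$, the theorem follows. ∎

### D.3 Proof of Theorem 2

Let $g\in\mathcal{LC}_k$. For each component with $w_j>2/n$, place breakpoints at its median and at all points where $\tau_j=2^i/n$ for an integer $i\ge0$. By (1), $T\lesssim\sum_j\ln(e+nw_j)\le\Lambda(k)$.

A run of $N$ cells is a union of $O(\ln(e+N))$ dyadic intervals. Using (1) again, $r\lesssim\Lambda(T+2)$. Since $\Lambda(x)\le x\ln(e+n/k)$ for $x\ge k$,
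$$\Lambda(r)\lesssim k\ln^3(e+n/k)\lesssim k^{4/5}n^{1/5}.\tag7$$

**Regularity of one component.** The breakpoints of component $j$ divide $C_j$ into *segments* $J$, each with $G_j(J)\le\inf_J\tau_j$. By Lemma 4, $g_j$ varies by a factor of at most two on $J$. Hence $\sup_Jg_j\le2G_j(J)/|J|$ and $|(\ln g_j)'|\le2/|J|$ on $J$.

Write $u_j=\sqrt{g_j}=e^\psi$ on $J$. Here $\psi$ is concave and $|\psi'|\le1/|J|$. On the interior of $J$, define the measure
$$V_j=|du_j'|+\frac{(u_j')^2}{u_j}\,dz .$$
We have $du_j'=u_j\,d\psi'+u_j(\psi')^2dz$, and $\psi'$ has total variation at most $2/|J|$. Therefore $V_j(J)\le4\sup_Ju_j/|J|$, which gives
$$|J|^3V_j(J)^2\le32\,G_j(J).\tag8$$

**Regularity of the mixture.** Fix a good $I$. Let $u$ be the vector of those $u_j$ with $I\subseteq C_j$, and put $s=\sqrt{g^\circ}=|u|$ on $I$. If there are no such components, then $s=0$ and the following bounds are trivial. Otherwise, $I$ lies in a single segment of each of them, so $|s'|\le|u'|\le s/|I|$.

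Also $s'=(u/s)\cdot u'$ and $|(u/s)'|\le|u'|/s$. Using $u_j\le s$, the product rule gives
$$\nu:=|ds'|\le\sum_j|du_j'|+\frac{|u'|^2}{s}\,dz\le\sum_jV_j$$
as measures on the interior of $I$.

Define $\sigma(I)=(n|I|^3\nu(I)^2)^{1/5}$. By subadditivity of $x^{2/5}$, then Hölder's inequality within each segment, and then (8),
$$\sum_{I\text{ good}}\sigma(I)\le n^{1/5}\sum_j\sum_J\sum_{I\subseteq J}|I|^{3/5}V_j(I)^{2/5}\lesssim\sum_j\sum_J(nG_j(J))^{1/5}.$$
For each $j$ and each $i$ with $1\le2^i\le nw_j$, at most two segments have $\inf_J\tau_j=2^i/n$. They satisfy $nG_j(J)\le2^i$. Summing the geometric series,
$$\sum_{I\text{ good}}\sigma(I)\lesssim\sum_j(nw_j)^{1/5}\le k^{4/5}n^{1/5}.\tag9$$

**Choosing the trees.** Starting from a good $I$, bisect a node $B$ whenever $n|B|^3\nu(B)^2>1$ and its depth is below $\log_2N(I)$. The nodes at depth $\ell$ are disjoint and have length $2^{-\ell}|I|$. So at most
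$$\min\{2^\ell,\ \sigma(I)^{5/2}2^{-3\ell/2}\}$$
of them are bisected. Summing over $\ell$, the tree has $O(1+\sigma(I))$ leaves.

On a leaf with $n|B|^3\nu(B)^2\le1$, a tangent line to $s$ has pointwise error at most $|B|\nu(B)$. Its squared $L^2$ error is then at most $1/n$.

Every other leaf has length $|I|/N(I)$, and there we approximate $s$ by its average. By the Poincaré inequality, the total squared error on these leaves is at most
$$\frac{|I|^2}{N(I)^2}\int_I(s')^2\le\frac{G(I)}{N(I)^2}\le\frac{16}n .$$
Thus $I$ contributes $O((1+\sigma(I))/n)$ to the sum in (6). Now (7) and (9) prove the theorem. ∎

### D.4 Proof of Theorem 9

The next lemma is closely related to the representation of nonnegative polynomials by Karlin and Shapley (1953).

**Lemma 12.** $\mathcal P_{t,d}\subseteq\mathcal{LC}_{(2d+4)t}$.

*Proof.* Let $p\ge0$ on $[a,b]$ have degree at most $d$. The Markov–Lukács theorem (Szegő, 1975, Theorem 1.21.1) gives $p=\omega_1A_1^2+\omega_2A_2^2$. Here the $A_i$ are real polynomials of degree at most $d/2$, and each $\omega_i$ is one of $1$, $z-a$, $b-z$, $(z-a)(b-z)$.

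Suppose $A=A_i$ is nonzero and has a non-real root. Obtain $Q$ from $A$ by replacing each root in the upper half-plane by its conjugate, and let $Q^*(z)=\overline{Q(\bar z)}$. Then $|Q|=|A|$ on $\mathbb R$, and $|Q|>|Q^*|$ in the upper half-plane. So the real polynomials $U=(Q+Q^*)/2$ and $V=(Q-Q^*)/(2i)$ have only real roots, and $A^2=U^2+V^2$.

Hence $p$ is a sum of at most four terms $\omega U^2$, with $U$ real-rooted of degree at most $d/2$. The roots of $U$ divide $[a,b]$ into at most $d/2+1$ intervals, and $\omega U^2$ is log-concave on each. ∎

For $g\in\mathcal P_{t,d}$, apply (6) with $K=(2d+4)t$ and $g^\circ=g$. Use the endpoints of the pieces of $g$ as breakpoints, and divide each run into at most six members of $\mathcal E$. Then $r\lesssim t$. On each good interval take $v_I=\sqrt g$, with $D_I=d+1$. This proves Theorem 9. ∎

## Appendix E. Proof of Theorem 3

We use the following form of Fano's inequality (see Tsybakov, 2009, Chapter 2). Suppose that $M\ge16$ densities $g_a$ have pairwise squared Hellinger distances at least $\varepsilon$. Suppose also that $n\,\mathrm{KL}(g_a\|g_0)\le\frac14\ln M$ for all $a$ and some density $g_0$. Then every estimator has error at least $\varepsilon/4$ with probability at least $1/2$ under some $g_a$.

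**Gaussian mixtures.** Let $\varphi$ be the standard normal density. Set
$$r=k-1,\qquad w=\frac{c\ln(e+n/r)}n,\qquad Q=\Big\lfloor\frac1{10rw}\Big\rfloor .$$
For a small enough absolute constant $c$, we have $Q\ge\max\{2^{16},\sqrt{e+n/r}\}$. Place $rQ$ sites $z_{i,l}$ in $[0,1]$, indexed by $i\le r$ and $l\le Q$, at mutual distances at least $10w$. For $a\in\{1,\dots,Q\}^r$, define
$$g_a=(1-rw)\varphi+\beta_a,\qquad\beta_a(z)=\sum_{i=1}^r\varphi\Big(\frac{z-z_{i,a_i}}w\Big).$$
Each $g_a$ belongs to $\mathcal G_k$ and is bounded by one.

Within distance $w$ of a site, $\beta_a>0.24$ if the site is used, and $\beta_a<0.01$ otherwise. So $\mathrm H^2(g_a,g_{a'})\gtrsim rw$ whenever $a$ and $a'$ differ in more than $r/2$ coordinates. A Hamming ball of radius $r/2$ has at most $2^rQ^{r/2}$ points. Greedy selection therefore gives $M\ge Q^{r/4}$ words with this separation.

Since $\beta_a\le1$ and $w\le1/10$,
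$$\mathrm{KL}(g_a\|\varphi)\le\int\frac{(\beta_a-rw\varphi)^2}{\varphi}\le\int\frac{\beta_a}\varphi=w\sum_{i=1}^r\int\frac{\varphi(y)}{\varphi(z_{i,a_i}+wy)}\,dy\lesssim rw .$$
We have $nrw=c\Lambda(r)$ and $\ln M\ge\Lambda(r)/8$. For small $c$, Fano's inequality gives error $\gtrsim\Lambda(r)/n\gtrsim k\ln(en/k)/n$.

**Log-concave mixtures.** On $[0,k]$, let $g_0(z)=\frac6{7k}\big(1+\{z\}(1-\{z\})\big)$, where $\{z\}$ is the fractional part. Fix a nonzero smooth $\psi$ supported in $(0,1)$, with $\int\psi=0$, $|\psi|\le1/2$ and $|\psi''|\le1$. Let $m=\lceil C(n/k)^{1/5}\rceil$, and for $a\in\{0,1\}^{km}$ define
$$g_a(z)=g_0(z)+\frac1{km^2}\sum_{i=0}^{km-1}a_i\,\psi(mz-i).$$
On each interval $(j,j+1)$ with $0\le j<k$, the density $g_a$ is concave and lies between two positive constant multiples of $1/k$. So $g_a\in\mathcal{LC}_k$.

The Varshamov–Gilbert bound gives $M\ge2^{km/8}$ words at mutual Hamming distances at least $km/8$. For these words, $\mathrm H^2(g_a,g_{a'})\gtrsim m^{-4}$, and
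$$n\,\mathrm{KL}(g_a\|g_0)\lesssim nm^{-4}\le km/C^5 .$$
For large $C$, Fano's inequality gives error $\gtrsim m^{-4}\gtrsim(k/n)^{4/5}$.

**The failure probability.** Both classes contain $N(0,1)$ and $N(\mu,1)$, where $\mu^2=2\ln(1/(4\delta))/n\le2$. Their squared Hellinger distance is $1-e^{-\mu^2/8}\gtrsim\ln(2/\delta)/n$. By the Bretagnolle–Huber inequality, every test between them errs with probability at least $\frac14e^{-n\mu^2/2}=\delta$ under one of the two. Hence every estimator has error $\gtrsim\ln(2/\delta)/n$ with probability at least $\delta$ under one of them.

For each class, the larger of its two lower bounds is at least half their sum. This proves Theorem 3. ∎
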